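\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{\textit{#1. }}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tleft}{\mathrm{left}}
\newcommand{\tright}{\mathrm{right}}
\newcommand{\tbest}{\mathrm{best}}

\title{Parallel Minimum Cuts in Linear Work and Low Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a parallel algorithm that finds a minimum cut of a weighted undirected graph in $O(m)$ work and $O(\log^3 n)$ depth with constant probability, and hence in $O(m\log n)$ work and the same depth with high probability. The best previous parallel bound for general graphs, due to Anderson and Blelloch [SPAA'21], is $O(m\log^2 n)$ work. A second algorithm succeeds with high probability in $O(m+n\log^8 n)$ work and polylogarithmic depth. This is linear once the average degree reaches $\log^8 n$, and in that range it saves a logarithmic factor even over the known sequential algorithms for weighted graphs.

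There are three ingredients. The first samples, in linear work, a tree that uses each edge with probability at most $5/2$ times the ratio of its weight to the minimum cut. The second turns this tree into a cyclic order of the vertices in which the minimum cut is likely to be an arc, and finds the best arc in linear work. The third lets $O(\log n)$ independent trials share a single linear-work preprocessing of the edges.
\end{abstract}

\section{Introduction}

A minimum cut of a weighted undirected graph splits the vertices into two nonempty sides so that the edges between the sides weigh as little as possible. The fastest algorithms descend from that of Karger~\cite{K00}, which takes $O(m\log^3 n)$ time on a graph with $n$ vertices and $m$ edges. It computes $O(\log n)$ spanning trees, one of which has at most two edges in the minimum cut with high probability, and searches each tree for the best such \emph{$2$-respecting} cut. Gawrychowski, Mozes, and Weimann~\cite{GMW20} lowered the time to $O(m\log^2 n)$. Work of Mukhopadhyay and Nanongkai~\cite{MN20} and of Gawrychowski et al.~\cite{GMW21} led to the bound $O(m\log n+n^{1+\varepsilon})$, which is better on dense graphs.

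In the parallel setting, Geissmann and Gianinazzi~\cite{GG18} obtained $O(m\log^4 n)$ work and $O(\log^3 n)$ depth. Anderson and Blelloch~\cite{AB21} reduced the work to $O(m\log^2 n)$ at the same depth. L\'opez-Mart\'inez, Mukhopadhyay, and Nanongkai~\cite{LMN21} reached $O(m\log n)$ work when $m\ge n^{1+\varepsilon}$. These bounds matched the sequential ones of their time.

The sequential bounds have since moved. Gholami and Hajiaghayi~\cite{GH26} give algorithms that succeed with constant probability in $m2^{O(\log^* n)}$ time and, in another version of the same preprint, in $O(m)$ time. Repetition gives $O(m\log n)$ time with high probability, which is the best such bound we know for weighted graphs, sparse or dense.

We show that linear work is possible in low depth, and that on all but very sparse graphs high probability costs nothing extra.

\begin{theorem}\label{thm:main}
A minimum cut of a weighted graph can be found with probability at least $2/3$ in $O(m)$ work and $O(\log^3 n)$ depth, and with high probability in $O(m\log n)$ work and $O(\log^3 n)$ depth.
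\end{theorem}

\begin{theorem}\label{thm:dense}
A minimum cut of a weighted graph can be found with high probability in $O(m+n\log^8 n)$ work and $O(\log^5 n)$ depth.
\end{theorem}

\noindent Theorem~\ref{thm:main} improves the work of~\cite{AB21} by a factor of $\log n$ at equal depth and success probability. Theorem~\ref{thm:dense} improves on the work of~\cite{LMN21} throughout its range, and on the sequential high-probability bound whenever $m=\omega(n\log^7 n)$. We do not obtain linear work with high probability on sparse graphs. We have not tried to optimize constants or the exponents in Theorem~\ref{thm:dense}.

Our first tool takes the place of a tree packing. It needs no estimate of the minimum cut value $\lambda$. It is proved in Section~\ref{sec:tree}, using a data structure from Section~\ref{sec:ds}.

\begin{theorem}\label{thm:tree}
Given a connected graph with integer weights at most $n^{O(1)}$, one can sample a forest $T$ in $O(m)$ expected work and $O(\log^3 n)$ expected depth such that $T$ is a spanning tree with probability at least $0.99$, and $\Pr[e\in T]\le \frac52\, w(e)/\lambda$ for every edge $e$.
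\end{theorem}

\noindent Next, we add a few random edges to $T$ and follow an Euler circuit. This gives a cyclic order of the vertices in which, with constant probability, both sides of the minimum cut are contiguous. We call such a cut an \emph{arc cut}, and we find the best one as follows (Section~\ref{sec:two}).

\begin{theorem}\label{thm:arc}
Given a weighted graph and a cyclic order of its vertices, a minimum arc cut can be found deterministically in $O(m)$ work and $O(\log^3 n)$ depth.
\end{theorem}

\noindent For Theorem~\ref{thm:dense} we draw $O(\log n)$ orders from a sparser graph. Every nearly minimum cut consists of few intervals of one reference order, so all of the orders can be searched exactly from the same preprocessed edge lists (Section~\ref{sec:dense}).

\myparagraph{Sources of the techniques}
The counters in Section~\ref{sec:tree} adapt greedy tree packing~\cite{PST95,TK00}. Building a tree from partial forests on successive quotients is also the plan of Gholami and Hajiaghayi~\cite{GH26}, who have a sequential linear-time routine for $2$-respecting cuts as well. We use none of their results, and claim no novelty for the sequential consequences of Theorem~\ref{thm:main}. Our Euler circuit combines parity correction, as in Christofides' algorithm~\cite{C76}, with a random element of the cycle space, as in Pritchard and Thurimella~\cite{PT11}. That nearly minimum cuts have a circular structure goes back to Bencz\'ur~\cite{B95}. The Monge property of cut values, and the fact that the two tree edges of a good cut are covered by many common edges, come from~\cite{MN20,GMW21}. The sparsification in Section~\ref{sec:dense} combines successive forests~\cite{NI92} with the sampling argument of Karger, Klein, and Tarjan~\cite{KKT95}.

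\section{Preliminaries}\label{sec:prelim}

\myparagraph{Model of computation}
We measure work and depth on a CRCW PRAM with $\Theta(\log n)$-bit words. The input $G=(V,E)$ is simple and connected, and is stored as adjacency arrays with the two copies of each edge linked. Weights are positive integers, and arithmetic on them takes unit time. Theorems~\ref{thm:main}, \ref{thm:dense}, and~\ref{thm:arc} assume no bound on their size. For $S\subseteq V$, we write $w(S)$ for the weight of the edges leaving $S$.

\myparagraph{Randomness}
An event holds \emph{with high probability} (w.h.p.) if, for any constant $a$, its failure probability can be made at most $n^{-a}$ by adjusting constants. A random word costs unit work; Section~\ref{sec:mainproof} discusses charging for each bit. We describe our algorithms with uniform reals in $[0,1]$. These are used only in comparisons and to pick from polynomially many indices, so $O(\log n)$ bits of each simulate the algorithm faithfully w.h.p.

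\myparagraph{Parallel primitives}
On inputs of size $s\le n^{O(1)}$, the following tasks take $O(s)$ work and $O(\log n)$ depth. The randomized ones are Las Vegas, and their bounds hold in expectation, and w.h.p.\ when $s\ge n$.
\begin{enumerate}[label=(P\arabic*),leftmargin=*,itemsep=0pt]
\item Prefix sums, list ranking, preorders, subtree sums, and lowest common ancestors~\cite{J92,SV88}, and sorting integers from a range of size $O(s)$~\cite{RR89}.
\item Minimum spanning forests, and so connected components~\cite{CKT96}.
\item Given a weighted forest and further weighted edges, deciding for each such edge whether the forest joins its endpoints by a path of lighter edges~\cite{KPRS97}.
\item An Euler circuit of a connected multigraph with even degrees, by the algorithm of~\cite{AV84} with (P1) and (P2) as its subroutines.
\end{enumerate}
We also use one sequential tool. A set of $\polylog n$ word-size integers supports insertion, deletion, predecessor, and rank in constant time~\cite{PT14}. In particular, such a set can be sorted in linear time.

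\myparagraph{Cuts and trees}
A non-tree edge \emph{covers} the tree edges on the path between its endpoints. If a partition of $V$ separates the endpoints of $a$ edges of a spanning tree, then it separates at most $2a$ consecutive pairs in a preorder of that tree. This is because the paths between consecutive vertices use each tree edge at most twice. We need the following sampling theorem.

\begin{lemma}[Karger~\cite{K99}]\label{lem:karger}
Fix $\varepsilon\in(0,1)$. Give the edges of a multigraph independent random weights in $[0,M]$. If every cut has expected weight at least $AM\log n$, for a large enough constant $A$, then w.h.p.\ every cut is within a factor $1\pm\varepsilon$ of its expectation.
\end{lemma}

\noindent Edges of fixed weight may exceed $M$, since they can be split into parallel pieces.

\myparagraph{Monge search}
Number the vertices $1,\dots,n$ along a cyclic order. Let $(i,j]=\{i+1,\dots,j\}$ and $f(i,j)=w((i,j])$. Every arc cut has a side $(i,j]$ with $1\le i<j\le n$. For $i<i'\le j<j'$, submodularity gives $f(i,j')+f(i',j)\le f(i,j)+f(i',j')$, and therefore
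\begin{equation}\label{eq:monge}
f(i,j)\le f(i',j)\quad\Longrightarrow\quad f(i,j')\le f(i',j').
\end{equation}
We call $i$ a row and $j$ a column. The \emph{best row} of column $j$, within a given set of rows, is the smallest row that minimizes $f(\cdot,j)$. If the rows precede the columns, then by~\eqref{eq:monge} the best row does not increase as $j$ increases.

\emph{Monge search} finds the best row of the median column, and then recurses on the two halves of the columns, each with the rows on the appropriate side of that row, inclusive. It has $O(\log n)$ levels, and the row ranges on one level overlap only at their ends. It needs only the differences between entries of the same column.

To cover all pairs $i<j$, build a balanced binary tree over the indices. A node whose children hold the indices $I$ and $J$ has the \emph{rectangle} $I\times J$. Each pair lies in exactly one rectangle, and the rectangles on one level use disjoint indices.

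\section{Sampling Edges Under Contraction}\label{sec:ds}

Our tree is built by contracting forests for $O(\log n)$ rounds. The number of vertices will fall geometrically, but the number of edges need not, so we cannot afford to rebuild the contracted graph. This section shows how to sample from it instead.

Fix an order of $V$, and consider a partition of $V$ whose parts are numbered consecutively. An edge is \emph{live} if its endpoints lie in different parts, and \emph{dead} otherwise. A \emph{run} is a maximal set of consecutive vertices that lie in the same part.

\begin{lemma}\label{lem:ds}
Suppose the weights are at most $n^{O(1)}$. Starting from the partition into singletons, consider $O(\log n)$ rounds. Round $r$ requests $s_r$ independent live edges, each drawn with probability proportional to its weight, along with the parts of their endpoints. It then merges parts by giving each part a new number. If there are $\rho_r$ runs at the start of round $r$, then all rounds can be served in $O(m+\sum_r\E[\rho_r+s_r])$ expected work, and $O(\log n)$ expected depth per round.
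\end{lemma}

\begin{proof}
We first show how to find the part of a vertex in constant time, with a word-level device like that of Gabow and Tarjan~\cite{GT85}. Keep the runs in a sorted array, and store the part number of each run at its first vertex. Divide the order into groups of $\lceil\frac12\log n\rceil$ vertices. For each group, store a bit mask of the vertices that start a run, and a pointer to the start of the run containing the group's first vertex. One table lookup in the mask, or else the pointer, locates the start of the run containing any vertex. After a merge, renumber the runs, fuse adjacent runs with equal numbers, and rebuild the masks and pointers by prefix sums. This takes $O(\rho_r+n/\log n)$ work and $O(\log n)$ depth.

For sampling, sort the edges into $O(\log n)$ arrays $P_j$, where $P_j$ holds the weights in $[2^j,2^{j+1})$. At the start of each round, test $\Theta(\log n)$ random edges from each nonempty array. If at least half of them are dead, remove all dead edges from that array. By a Chernoff bound, w.h.p.\ every array that we filter is at least one third dead, and every other array is at least one third live. In that case each filtering shrinks its array by a constant factor, so filtering takes $O(m)$ work over all rounds.

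To propose an edge, choose $j$ with probability proportional to $2^{j+1}|P_j|$ and then a uniform $e\in P_j$. This takes constant time with an alias table~\cite{V91}, which is built in $O(\log n)$ time per round. Accept $e$ with probability $w(e)/2^{j+1}$ if it is live, and reject it otherwise. Accepted edges have exactly the required distribution. When the tests are accurate, a proposal is accepted with probability at least $1/6$, so an expected constant number of parallel batches of $O(s_r)$ proposals suffices. When they are not, the acceptance probability is still $n^{-O(1)}$. Taking enough tests makes the contribution of this case to the expectations negligible.
\end{proof}

\section{Producing the Spanning Tree}\label{sec:tree}

Suppose that each round contracts a forest which contains each edge $e$ with probability $O(w(e)/\lambda)$. An edge that survives for many rounds is then at risk in every one of them, and its total probability may be too large. We design a round in which the probability of choosing $e$ is bounded in terms of the probability that $e$ dies. An edge dies only once, so these bounds can be summed.

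\subsection{A single round}

Let $Q$ be a loopless multigraph with $N\ge2$ vertices, total weight $W$, and minimum cut at least $\lambda$. Summing degrees gives $W\ge N\lambda/2$. A \emph{token} is an edge of $Q$ together with a mark in $[0,1]$. A \emph{random token} has its edge drawn in proportion to weight and its mark drawn uniformly.

Let $K$ be a multiple of $50$, and let $Y_1,\dots,Y_K$ be independent batches of $54N-1$ independent random tokens each. These batches define a counter $\ell_i(x)$ for every token $x$, whether or not it was drawn, starting from $\ell_1(x)=0$. The \emph{key} of $x$ at step $i$ is the pair consisting of $\ell_i(x)$ and its mark, ordered lexicographically. We say that $x$ is \emph{needed} at step $i$ if the tokens of $Y_i$ with smaller keys do not connect its endpoints. Then $\ell_{i+1}(x)=\ell_i(x)+1$ if $x$ is needed at step $i$, and $\ell_{i+1}(x)=\ell_i(x)$ otherwise. The \emph{height} of $x$ at step $i$ is
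\[
h_i(x)=\ell_i(x)-\lfloor (i-1)/50\rfloor .
\]
A round does the following.
\begin{enumerate}[leftmargin=*,itemsep=0pt]
\item Draw the batches and one more random token, the \emph{spare}.
\item Independently choose $i$ uniformly from $\{1,\dots,K\}$, and an integer $c\ge0$ with $\Pr[c=j]=\frac1{50}(\frac{49}{50})^j$. Call a token \emph{low} if $h_i(x)\le c$.
\item Let $Y_i^+$ be $Y_i$ together with the spare. Return the minimum spanning forest $F$ of the low tokens of $Y_i^+$, under the keys of step $i$.
\end{enumerate}
An edge of $Q$ \emph{dies} if $F$ connects its endpoints.

\begin{lemma}\label{lem:round}
Given its tokens, a round takes $O(K^2N)$ expected work and $O(K\log n)$ expected depth. The expected weight of the edges that die is at least $W/18$, and every edge $e$ satisfies
\[
\Pr[e\in F]\le \frac94\cdot\frac{w(e)}{\lambda}\left(\Pr[e\text{ dies}]+\frac{2450}{K}\right).
\]
\end{lemma}

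\begin{proof}
We only compute the counters of the $O(KN)$ tokens that were drawn. At step $j$, compute the minimum spanning forest of $Y_j$, and use (P3) to decide which tokens of later batches, and whether the spare, are needed. This gives the cost bounds.

We use two observations. First, a low token that is not needed at step $i$ has its endpoints connected by tokens of smaller key. These are also low, so its edge dies. Second, once $Y_1,\dots,Y_{i-1}$ are fixed, so are the keys at step $i$, and the $54N$ tokens of $Y_i^+$ are independent and identically distributed. Their keys are almost surely distinct. The spare belongs to the minimum spanning forest of $Y_i^+$ exactly when it is needed, and it belongs to $F$ exactly when it is both low and needed.

\emph{Progress.} A forest has fewer than $N$ edges. By symmetry among the tokens of $Y_i^+$, an independent random token $x$ is therefore needed at any given step with probability at most $1/54$. Hence $\E[\ell_i(x)]\le(i-1)/54$ for each $i$. A token that is not low has $\ell_i(x)>(i-1)/50$, which by Markov's inequality has probability at most $50/54$. So $x$ is low and not needed with probability at least $1-50/54-1/54=1/18$. Its edge was drawn in proportion to weight, which proves the first claim.

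\emph{Probability of an edge.} Fix $e$, and let $x$ be a token on $e$ with an independent uniform mark. Let $P$ be the probability that $x$ is low, and $A$ the probability that it is low and needed at step $i$. The two observations give
\begin{equation}\label{eq:obs}
P\le\Pr[e\text{ dies}]+A,\qquad \Pr[e\in F]\le 54N\,\frac{w(e)}{W}\,A\le 108\,\frac{w(e)}{\lambda}\,A .
\end{equation}
Now fix $x$ and all of the batches. For $j\ge0$, let $t_j$ count the steps at which the height of $x$ is at most $j$, and let $a_j$ count those among them at which $x$ is needed. We claim that
\begin{equation}\label{eq:walk}
a_j\le t_{j+1}/50+j+1 .
\end{equation}
Divide the steps into epochs of $50$. The height starts at $0$, moves up by one after each step at which $x$ is needed, and then moves down by one at the end of each epoch. The truncated height $\min(h,j+1)$ moves up exactly $a_j$ times. Say that it moves down $d$ times. It starts at $0$ and never exceeds $j+1$, so $a_j\le d+j+1$. Each of those $d$ moves starts from a height of at most $j+1$. The height does not decrease within an epoch, so it was at most $j+1$ at all $50$ steps of the epoch just ended. Thus $t_{j+1}\ge50d$, and~\eqref{eq:walk} follows.

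The distribution of $c$ gives $\E_c[t_{c+1}]\le\frac{50}{49}\E_c[t_c]$ and $\E[c+1]=50$. Put $j=c$ in~\eqref{eq:walk}, take expectations over $c$, $x$, and the batches, and divide by $K$. This gives $A\le P/49+50/K$. By the first inequality of~\eqref{eq:obs}, $48A\le\Pr[e\text{ dies}]+2450/K$. The second inequality of~\eqref{eq:obs} finishes the proof.
\end{proof}

\subsection{Bounding the number of runs}

A round reduces the live weight, whereas its cost depends on the numbers of parts and runs. A maximum spanning tree $T_0$ of $G$ links these quantities. Let $t(x)$ be the number of edges of $T_0$ with weight less than $x$.

\begin{lemma}\label{lem:cap}
Given $T_0$ and integer weights at most $n^{O(1)}$, in $O(n)$ work and $O(\log n)$ depth one can find an integer $\Lambda\ge\lambda$ such that $t(x)\le4mx/\Lambda$ for all $x>0$.
\end{lemma}

\begin{proof}
Suppose $t(x)\ge1$. Deleting the tree edges lighter than $x$ leaves $t(x)+1$ components, and every edge of $G$ between two of them is lighter than $x$. Some component therefore has a cut of weight at most $2mx/(t(x)+1)$. Let $\Lambda$ be the floor of the least of these bounds, over the powers of two $x$ with $t(x)\ge1$. A histogram of the $O(\log n)$ weight classes determines it. Then $\Lambda\ge\lambda$, and $t(x)\le2mx/\Lambda$ for every power of two $x$. Any other $x>1$ can be rounded up to a power of two, and $t(x)=0$ for $x\le1$.
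\end{proof}

\subsection{The full construction}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Compute $T_0$ and $\Lambda$, and replace each weight by $\min(w(e),\Lambda)$. Every cut still has weight at least $\lambda$, no weight has increased, and the total weight is at most $m\Lambda$. Set up Lemma~\ref{lem:ds} with a preorder of $T_0$. Let $\gamma=17/18$, and choose $R=O(\log n)$ with $5m\gamma^{R/2}\le0.01$. For $r=1,\dots,R$, as long as at least two parts remain, run a round on the contracted graph with
\[
K_r=10^5\min(r^2,R).
\]
Add its forest to $T$, and merge the parts that it connects. Then $T$ is a forest of $G$.

Apply Lemma~\ref{lem:round} to each round, conditioned on the earlier ones. An edge dies at most once, and $\sum_r 1/\min(r^2,R)\le\pi^2/6+1<3$. Hence
\[
\Pr[e\in T]\le\frac94\cdot\frac{w(e)}{\lambda}\left(1+\frac{3\cdot2450}{10^5}\right)\le\frac52\cdot\frac{w(e)}{\lambda}.
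\]

Let $W_r$ be the live weight after $r$ rounds, and let $z_r$ be the number of live edges of $T_0$. Lemma~\ref{lem:round} gives $\E[W_r]\le\gamma^rm\Lambda$. For $0<y\le1$, at most $4my$ edges of $T_0$ are lighter than $y\Lambda$, and at most $W_r/(y\Lambda)$ of the others are live. Taking $y=\gamma^{r/2}$ gives
\[
\E[z_r]\le5m\gamma^{r/2}.
\]
In particular $z_R=0$ with probability at least $0.99$, and in that case $T$ spans $G$.

If round $r$ takes place, then $z_{r-1}\ge1$, and there are at most $2z_{r-1}+1\le3z_{r-1}$ runs and at most as many parts. By Lemmas~\ref{lem:ds} and~\ref{lem:round}, the expected work is
\[
O\Bigl(m+\sum_rK_r^2\,\E[z_{r-1}]\Bigr)=O\Bigl(m+m\sum_r r^4\gamma^{r/2}\Bigr)=O(m).
\]
The expected depth is $O(\sum_rK_r\log n)=O(R^2\log n)=O(\log^3 n)$.
\end{proof}

\section{Finding Minimum $2$-respecting Cuts}\label{sec:two}

We search for a $2$-respecting cut in two stages. A random reduction replaces the tree with a cyclic order, and a deterministic algorithm then finds the best arc cut of that order.

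\subsection{From trees to cyclic orders}

For an edge $e$ of a spanning tree $T$, let $C_e$ be the set of edges in the cut that meets $T$ only in $e$.

\begin{lemma}\label{lem:tour}
Let $\mu=\min_{e\in T}w(C_e)$. In $O(m)$ expected work and $O(\log n)$ expected depth, one can sample a cyclic order of $V$ in which each cut that $2$-respects $T$ and has weight at most $1.1\mu$ is an arc cut with probability at least $1/13$.
\end{lemma}

\begin{proof}
Compute $\mu$ using lowest common ancestors and subtree sums. Put each non-tree edge $g$ into a set $X$ independently with probability $p_g=\frac12\min(1,w(g)/\mu)$. Form a multigraph $U$ from the edges of $X$, one copy of each tree edge that is covered an odd number of times by $X$, and two copies of every other tree edge. These parities are subtree sums of degrees in $X$. The multigraph $U$ contains $T$, and modulo two it is the sum of the fundamental cycles of $X$. So it is connected and has even degrees. Find an Euler circuit of $U$, and order the vertices by their first appearances in it.

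Let $C$ be the edge set of a cut as in the statement. If $U$ has exactly two edges in $C$, counted with multiplicity, then the circuit changes sides exactly twice, and $C$ is an arc cut. We have
\[
\Pr[X\cap C=\emptyset]\ge1-\frac{w(C)}{2\mu}\ge0.45 .
\]
Suppose this event occurs. If $C\cap T=\{e\}$, then no edge of $X$ covers $e$. So $U$ has two copies of $e$ and no other edge of $C$.

Otherwise $C\cap T=\{e,e'\}$, and $C$ is the symmetric difference of $C_e$ and $C_{e'}$. The set $D=C_e\cap C_{e'}$ consists of non-tree edges, is disjoint from $C$, and has weight
\[
w(D)=\tfrac12\bigl(w(C_e)+w(C_{e'})-w(C)\bigr)\ge0.45\mu .
\]
Both $e$ and $e'$ are covered exactly $|X\cap D|$ times. Independently of $X\cap C$, this number is odd with probability
\[
\tfrac12\Bigl(1-\prod_{g\in D}(1-2p_g)\Bigr)\ge\tfrac12\bigl(1-\exp(-0.45)\bigr)>0.18 .
\]
When it is odd, $U$ has one copy each of $e$ and $e'$ and no other edge of $C$. Finally, $0.45\cdot0.18>1/13$.
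\end{proof}

\begin{corollary}\label{cor:order}
For arbitrary weights, in $O(m)$ work and $O(\log^3 n)$ depth one can sample a cyclic order in which each cut of weight at most $1.05\lambda$ is an arc cut with probability at least $1/200$.
\end{corollary}

\begin{proof}
Let $\theta$ be the least weight in a maximum spanning tree, so that $\theta\le\lambda\le m\theta$. Put $s=100m/\theta$ and $w'(e)=\min(\lceil s\,w(e)\rceil,100m^2)$. Since $s\lambda\le100m^2$, the minimum cut $\lambda'$ under $w'$ is at least $s\lambda$. Since $s\lambda\ge100m$, a cut $C$ with $w(C)\le1.05\lambda$ has $w'(C)\le1.05s\lambda+m\le1.1\lambda'$.

Apply Theorem~\ref{thm:tree} to $w'$. Then $\E|T\cap C|\le2.75$, so $\Pr[|T\cap C|\ge3]\le11/12$. With probability at least $1/12-0.01>1/14$, the forest is a spanning tree that $C$ $2$-respects. Now apply Lemma~\ref{lem:tour} to $w'$, noting that $\mu\ge\lambda'$. The cut is an arc cut with probability at least $1/182$.

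Return an arbitrary order if $T$ does not span, or if the work or depth exceeds $10^4$ times its bound in expectation. The two cutoffs lose at most $2\cdot10^{-4}$ in probability, and finite precision can be made to lose at most $10^{-4}$. What remains exceeds $1/200$.
\end{proof}

\subsection{Solving the arc problem}

We divide the order into blocks of polylogarithmic size. A pair of blocks can be searched sequentially in time linear in the block size. A coarse search, which spends only polylogarithmic work per block, identifies a linear number of pairs that need to be searched. The sequential searches use the following structure.

\begin{lemma}\label{lem:sweep}
A list of $\polylog n$ numbers, at increasing integer positions, supports each of the following in constant amortized time: append a number; add a value to all entries; subtract a nonnegative value from all entries before a given position; and report a minimum entry.
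\end{lemma}

\begin{proof}
Call an entry a \emph{record} if it is smaller than all earlier entries. No operation turns another entry into a record, and the last record is a minimum. Store the records in a linked list and in a predecessor structure, together with the differences between consecutive records and the value of the last one. Appending and adding are immediate.

To subtract $\Delta$ before a position, find the last record before that position, if there is one. If it is the last record of all, reduce the stored value by $\Delta$. Otherwise reduce the difference that follows it by $\Delta$. While this difference is nonpositive, delete the next record and combine the two adjacent differences. If the deleted record was the last one, add the difference to the stored value and stop. Each record is deleted at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
List the $2m$ edge endpoints, vertex by vertex in the given order, and call them \emph{slots}. The edges form a weighted perfect matching on the slots. Let $f(i,j)$ now denote the cut weight of the slots $(i,j]$ in this matching, so that~\eqref{eq:monge} still holds. Call an index \emph{allowed} if it is the last slot of its vertex. We must minimize $f(i,j)$ over allowed $i<j$.

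Let $B=\lceil\log^3 n\rceil$, $N=\lceil2m/B\rceil$, and $b_\alpha=\min(\alpha B,2m)$. Block $\alpha$ consists of the indices $(b_{\alpha-1},b_\alpha]$. Write $D(\alpha,\beta)=f(b_\alpha,b_\beta)$ for $\alpha\le\beta$.

\myparagraph{Searching a pair of blocks}
Suppose slot $j$ is matched to slot $x$ by an edge of weight $u$. For $i<j$, the difference $f(i,j)-f(i,j-1)$ is $-u$ if $i<x<j$, and $u$ otherwise. So advancing the column adds $u$ to all rows and, if $x<j$, subtracts $2u$ from the rows before $x$. Lemma~\ref{lem:sweep} supports both operations.

We can thus find the best allowed pair inside a single block in $O(B)$ time. Sweep $j$ across the block, and append each allowed row $i$ with value $f(i,i)=0$ when the sweep reaches it.

For blocks $\alpha<\beta$, one scan of block $\alpha$ computes $f(i,b_{\beta-1})-D(\alpha,\beta-1)$ for all of its rows $i$. Sweep $j$ across block $\beta$, tracking the row $b_\alpha$ separately. In $O(B)$ time, this finds the best allowed $i$ in block $\alpha$ and $j$ in block $\beta$, together with $f(i,j)-D(\alpha,\beta)$.

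\myparagraph{Tables}
For each block, we tabulate the functions
\begin{align*}
\tleft_\alpha(j)&=f(b_{\alpha-1},j)-f(b_\alpha,j) &&(j\ge b_\alpha),\\
\tbest_\alpha(j)&=\min\{f(i,j)-f(b_\alpha,j): i\text{ allowed in block }\alpha\} &&(j\ge b_\alpha),\\
\tright_\beta(i)&=f(i,b_\beta)-f(i,b_{\beta-1}) &&(i\le b_{\beta-1}),
\end{align*}
where an empty minimum is $\infty$. Each changes only when its argument passes the partner of a slot in the block. Sort these at most $B$ partners in $O(B)$ time. Then $\tleft$ and $\tright$ are prefix sums. When $j$ reaches the partner of a slot $x$ in block $\alpha$, the quantity $f(i,j)-f(b_\alpha,j)$ falls by twice the edge weight for $i<x$, and is unchanged for the other rows. So Lemma~\ref{lem:sweep} computes $\tbest$. The tables take $O(m)$ work and $O(B)$ depth in total, and a lookup takes $O(\log B)$ time.

Form the rectangles over the block indices. In a rectangle $I\times J$, call a sequence of pairs $(\alpha,\beta)$ a \emph{staircase} if $\alpha$ never increases and $\beta$ never decreases along it. We can evaluate $D$ on a staircase with $O(|I|+|J|)$ lookups. Start from $D(h,h)=0$, where $h=\max I$, and walk through the pairs in unit steps. Each step adds a value of $\tleft$ or $\tright$, so prefix sums give all of the values.

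\myparagraph{The coarse search}
For each block $\beta$, let $i_\beta$ be the best row of column $b_\beta$ among the allowed rows in blocks before $\beta$, and let $p(\beta)$ be the block containing it. If there are no such rows, set $p(\beta)=\infty$.

To compute $p$, run a Monge search in every rectangle whose row blocks contain an allowed row. Use the entries $D(\alpha,\beta)+\tbest_\alpha(b_\beta)$. By~\eqref{eq:monge}, the first minimizing block does not increase with $\beta$, so the search is valid. Within a column and a range of blocks, prefix sums of $\tleft$ give the entries up to a common additive constant. The minimizers in a rectangle form a staircase, so we can then obtain their actual values. For each $\beta$, compare its $O(\log n)$ minimizers, preferring the earlier block in a tie. In all, this takes $O(N\log^2 n\log B)=O(m)$ work and $O(\log^2 n)$ depth.

\myparagraph{Choosing the pairs}
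Call $(\alpha,\beta)$ \emph{relevant} if $p(\beta)\le\alpha<\beta$ and there is no $\beta'$ with $p(\beta')<\alpha<\beta'<\beta$. Relevant pairs have three properties.

First, there are at most $2N$ of them. Indeed, either $\alpha=p(\beta)$, or $\beta$ is the first index after $\alpha$ with $p(\beta)<\alpha$. Range minima over $p$ and binary search list them in $O(N\log^2 n)$ work.

Second, the relevant pairs in one rectangle form a staircase. If $(\alpha,\beta)$ and $(\alpha',\beta')$ were two of them with $\alpha<\alpha'$ and $\beta<\beta'$, then $p(\beta)\le\alpha<\alpha'<\beta<\beta'$ would contradict the relevance of $(\alpha',\beta')$. So after sorting them we can compute $D$ for all of them in $O(N\log^2 n)$ work.

Third, if some optimal pair $(i,j)$ has its indices in different blocks, then some optimal pair lies in a relevant pair of blocks. Let $j$ be in block $\beta$. Take $i$ to be the best row of column $j$ among the allowed rows in earlier blocks, and let $\alpha$ be its block. As $j\le b_\beta$, we have $i_\beta\le i$, and so $p(\beta)\le\alpha$. Suppose that $p(\beta')<\alpha<\beta'<\beta$. Then $i_{\beta'}<i\le b_{\beta'}<j$ and $f(i_{\beta'},b_{\beta'})\le f(i,b_{\beta'})$. By~\eqref{eq:monge}, $f(i_{\beta'},j)\le f(i,j)$, which contradicts the choice of $i$.

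It therefore suffices to search every single block and every relevant pair, in parallel, and return the best result. This takes $O(NB)=O(m)$ work and $O(B)=O(\log^3 n)$ depth.
\end{proof}

\subsection{The minimum cut algorithm}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{trial} samples an order by Corollary~\ref{cor:order} and finds its minimum arc cut by Theorem~\ref{thm:arc}, using the original weights. It always returns a cut with its exact weight, and that cut is minimum with probability at least $1/200$. Run $O(1)$ or $O(\log n)$ independent trials in parallel, and return the lightest cut.
\end{proof}

\noindent Anderson and Blelloch~\cite{AB21} charge unit work for each random \emph{bit}. The high-probability bound of Theorem~\ref{thm:main} holds under that convention too. A trial reads a seed of $O(m\log n)$ bits, and a constant fraction of the seeds succeed. Take the seeds from a random walk of length $O(\log n)$ on a Gabber--Galil expander~\cite{GG81}. Such a walk hits any set of constant density w.h.p.~\cite{AKS87}. It uses $O(m\log n)$ random bits in total, and each step is a constant number of additions of $O(m)$-word integers, taking $O(m)$ work and $O(\log n)$ depth.

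\section{Sharing Work Between Trials}\label{sec:dense}

We now prove Theorem~\ref{thm:dense}. The orders can be sampled from a sparser graph that approximates the small cuts. The difficulty is to find the exact minimum in each order without reading all $m$ edges again.

\subsection{A sparser graph}

\begin{lemma}\label{lem:sparse}
In $O(m+n\log^3 n)$ work and $O(\log^4 n)$ depth, one can construct a weighted graph $H$ on $V$ such that the following hold w.h.p. It has $m_H=O(m/\log^2 n+n\log^6 n)$ edges. A cut with $w(S)<10\lambda$ has $0.98\,w(S)\le w_H(S)\le1.02\,w(S)$, and every other cut has $w_H(S)\ge9\lambda$.
\end{lemma}

\begin{proof}
Order the edges by decreasing weight, breaking ties by index; this order is only used in comparisons. Let $k=\lceil\log^3 n\rceil$, and mark each edge independently with probability $1/k$. For $i=1,\dots,k$, let $F_i$ be the maximum spanning forest of the marked edges outside $F_1,\dots,F_{i-1}$. Call an edge \emph{redundant} if $F_k$ joins its endpoints by a path of earlier edges. By (P2) and (P3), the forests and the redundant edges are found in $O(m+nk)$ work and $O(k\log n)$ depth w.h.p.

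The edges of $F_k$ were available when each $F_i$ was built. So for a redundant edge $e$, every $F_i$ joins its endpoints by earlier edges. In particular no forest edge is redundant, and any cut containing $e$ contains forest edges of total weight at least $k\,w(e)$.

Reveal the marks in edge order. Whether an edge is redundant depends only on earlier marks, and a marked edge that is not redundant enters one of the forests. This happens fewer than $kn$ times. By a Chernoff bound, there are $O(k^2n)$ non-redundant edges w.h.p.

Keep all non-redundant edges in $H$. Keep each redundant edge independently with probability $p$, and multiply its weight by $1/p$. Here $1/p$ is an integer, and $p=\Theta(\log n/k)$ with a large constant, or $p=1$ if that exceeds one. This gives the bound on $m_H$.

For the analysis only, call a redundant edge \emph{big} if its weight is at least $10\lambda/k$. A cut containing a big edge has weight at least $10\lambda$ in the forests alone, and so in both $G$ and $H$. Deleting the big edges from $G$ therefore leaves a graph with minimum cut at least $\lambda$. Its sampled edges have weight at most $10\lambda/(kp)$, so Lemma~\ref{lem:karger} applies with $\varepsilon=0.02$. Thus w.h.p.\ every cut without a big edge is preserved within a factor $1\pm0.02$, and the lemma follows.
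\end{proof}

Compute the minimum cut value $\lambda_H$ of $H$ by Theorem~\ref{thm:main}. Then $0.98\lambda\le\lambda_H\le1.02\lambda$, and a minimum cut of $G$ has weight at most $1.05\lambda_H$ in $H$. Sample $O(\log n)$ orders from $H$ by Corollary~\ref{cor:order}. W.h.p., a fixed minimum cut of $G$ is an arc cut in one of them. These steps take $O(m_H\log n)$ work.

\subsection{Evaluating small cuts exactly}

Call a set $S$ \emph{cheap} if $w_H(S)\le2\lambda_H$. This includes the empty set.

\begin{lemma}\label{lem:ref}
In $O(m_H)$ work and $O(\log n)$ depth, one can find an order $\pi$ of $V$ such that, w.h.p., every cheap set is a union of $O(\log n)$ intervals of $\pi$.
\end{lemma}

\begin{proof}
Let $x_e=A\,w_H(e)\log n/\lambda_H$ for a large constant $A$. If $x_e\ge1$, keep $e$ with weight $x_e$. Otherwise keep it with probability $x_e$ and give it weight one. By Lemma~\ref{lem:karger}, w.h.p.\ the kept edges form a connected graph in which every cheap cut has weight $O(\log n)$, and so has $O(\log n)$ edges. Let $\pi$ be a preorder of any spanning tree of this graph.
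\end{proof}

Let $B=\lceil\log^5 n\rceil$. Split the adjacency array of each vertex of $G$ into pieces of at most $B$ edges. Sort each piece by the position of the other endpoint in $\pi$, and store the prefix sums of its weights. This takes $O(m)$ work and $O(B)$ depth, and is done only once.

Let $c_S(v)$ be the weight of the edges of $G$ at $v$ that cross the cut $S$. Given the intervals of a cheap set $S$, binary searches in the pieces compute $c_S(v)$ in work
\begin{equation}\label{eq:cost}
O\bigl((1+\deg(v)/B)\log^2 n\bigr).
\end{equation}
For any two sets $S$ and $S'$,
\begin{equation}\label{eq:diff}
w(S')-w(S)=\sum_{v\in S\triangle S'}\bigl(c_{S'}(v)-c_S(v)\bigr).
\end{equation}
Indeed, an edge crosses exactly one of the two cuts if and only if it has exactly one endpoint in $S\triangle S'$. Such an edge is counted once, with the correct sign, and all other edges contribute zero.

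\subsection{Searching one order}

\begin{lemma}\label{lem:search}
Suppose the conclusions of Lemmas~\ref{lem:sparse} and~\ref{lem:ref} hold. Given a cyclic order in which some minimum cut of $G$ is an arc cut, we can find a minimum cut of $G$ in $O(m_H\log n+(n+m/B)\log^4 n)$ work and $O(\log^5 n)$ depth.
\end{lemma}

\begin{proof}
Number the vertices along the given order. View each edge of $H$ as a weighted point whose coordinates are its endpoints, and do the same for each pair of vertices that are consecutive in $\pi$. Build two-dimensional range trees on these two point sets by repeated merging, in $O(m_H\log n)$ work. The pairs separated by an arc lie in a constant number of axis-parallel boxes. So in $O(\log^2 n)$ time we can compute the weight of any arc in $H$ and, if it is cheap, list its intervals in $\pi$.

Process all rectangles in parallel. In each, first run a Monge search on the weights of $H$, and keep only the columns whose minimum is at most $1.05\lambda_H$. The column of the minimum cut of $G$ is kept in its rectangle.

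In a kept column, every entry that is minimum in $G$ is cheap. To see this, let $S$ and $S'$ minimize the column in $H$ and in $G$ respectively. Since $w_H(S)<9\lambda$, we have $w(S')\le w(S)<10\lambda$. Hence
\[
w_H(S')\le1.02\,w(S')\le1.02\,w(S)\le\frac{1.02}{0.98}\,w_H(S)<2\lambda_H .
\]

Now run a Monge search on the kept columns with the weights of $G$. A subproblem consists of a column $j$ and a range of rows $i_1,\dots,i_2$ that contains its best row. That entry is cheap, so it suffices to compare the cheap entries in the range. List them, apply~\eqref{eq:diff} to consecutive ones, and take prefix sums. These arcs are nested, so their differences are disjoint subsets of $(i_1,i_2]$. The sets $(i_1,i_2]$ are themselves disjoint across one level of the search and one level of rectangles. Over such a pair of levels, each vertex therefore incurs the cost~\eqref{eq:cost} a constant number of times, and $O(n)$ entries are examined in $H$. There are $O(\log^2 n)$ pairs of levels, for a total of $O((n+m/B)\log^4 n)$ work.

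It remains to find the actual weights of the column minima. In a rectangle $I\times J$, the best row does not increase with the column, so these arcs form a nested chain of cheap subsets of $I\cup J$. Put the empty set at the start of the chain and apply~\eqref{eq:diff} along it. Again each vertex is used once per level of rectangles. Return the lightest arc found. Each level of a search consists of independent queries and prefix sums, so the depth is within the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Run the algorithm of Lemma~\ref{lem:search} on all $O(\log n)$ orders in parallel, and return the lightest cut found. On every order, the weights it reports are exact weights of cuts in $G$, so the result is a minimum cut w.h.p. Including the preprocessing, the work is
\[
O\bigl(m+m_H\log^2 n+(n+m/B)\log^5 n\bigr)=O(m+n\log^8 n),
\]
and the depth is $O(\log^5 n)$. If one of the high-probability events fails and these bounds are exceeded, we stop and return an arbitrary cut.
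\end{proof}

\section{Conclusion}

A minimum cut can be found in linear work and $O(\log^3 n)$ depth with constant probability. With high probability, it can be found in $O(\min\{m\log n,\;m+n\log^8 n\})$ work and polylogarithmic depth. The remaining gap is for weighted graphs of small average degree, where we do not know how to reach high probability in linear work, even sequentially. Our trials share their passes over the edges, but each still spends at least linear work on the vertices, and closing the gap by this approach would require sharing that work as well.

\end{document}
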